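\documentclass[a4paper,abstract=true,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\FOp}{\mathsf{FO}^+}
\newcommand{\Loc}{\mathsf{locFO}^+}
\newcommand{\IS}{\mathsf{IS}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\green}{\mathsf{green}}
\DeclareMathOperator{\dist}{dist}
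\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\sct}{sc}

\begin{document}
\title{A Rank-Preserving Gaifman Normal Form of Single-Exponential Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a rank-preserving version of Gaifman's Theorem in which a formula of
rank $q$ receives a normal form of radius $4^{q-1}$. The theorem of
[Grohe, Schweikardt, 2026], whose rank measure we use with smaller distance
bounds, has radius $2^{\Theta(q\log q)}$. The base $4$ is optimal.

We also bound the growth of the ordinary quantifier rank. A first-order formula
with quantifier rank $p$ and $k$ free variables has a Gaifman normal form of
outer quantifier rank $p+O(\log q)$, total quantifier rank $q+O(\log q)$, and
radius $O(q2^q)$, where $q=k+p$. For sentences, the earlier bound on the radius
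was $4^{q-1}$, and the earlier bounds on the quantifier ranks were linear.
\end{abstract}

\section{Introduction}\label{sec:intro}

First-order logic is \emph{local}: a formula inspects the vicinity of its free
variables, and about the rest of a structure it can only say how often certain
bounded configurations occur. Gaifman's Theorem~\cite{Gaifman} expresses this as
a normal form. It rewrites each formula as a Boolean combination of local
formulas and \emph{basic local sentences}
\[
  \exists x_1\cdots\exists x_m\Big(\bigwedge_{u<v}\dist(x_u,x_v)>2r\ \wedge\
  \bigwedge_{u}\lambda(x_u)\Big),
\]
where $\lambda$ depends only on the $r$-neighbourhood of its argument. One cost
of this translation is the \emph{radius} $r$. For sentences of quantifier rank
$q$, Gaifman obtained radius $7^{q-1}$, Lifsches and Shelah $3\cdot4^{q-1}$, and
Keisler and Lotfallah $4^{q-1}$ (see \cite{KL}). A second cost is that the
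quantifier rank goes up.

The second cost obstructs algorithms that apply the theorem recursively. For this
reason Grohe, Kreutzer, and Siebertz~\cite{GKS} added distance atoms to the logic
and proved a locality theorem that preserves a suitable rank. Grohe and
Schweikardt~\cite{GS} recently obtained a rank-preserving theorem with Gaifman's
own normal form. Their rank is built on a function $\delta$ that bounds the
distances allowed at each quantifier depth. They need
$\delta(p,q)\ge(2+4(q-p))\,\delta(p-1,q)$, so that for sentences of rank $q$ their
bound on the radius is at least $4^{q-1}(q-1)!$.\footnote{This bound is quoted as
$2^{\Theta(q)}$ in \cite{DT}, but the recurrence gives $2^{\Theta(q\log q)}$.}
Independently, Dreier and Toru\'nczyk~\cite{DT} proved a rank-preserving theorem
with more flexible sentences and radius $2^{\Theta(q^2)}$. The preprint \cite{GS}
has since been superseded by the paper of van Bergerem, Grohe, Lenz, and
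Schweikardt~\cite{BGLS}, which gives a more syntactic proof and covers a logic on
weighted structures. We consider first-order logic only, and our quantitative
comparisons refer to \cite{GS}.

Our main result removes the factorial. We keep the rank measure of \cite{GS} but
take $\delta(p,q)=4^p$. We show that every formula of rank $q$ has a Gaifman
normal form of outer rank, inner rank, and width at most $q$ and of radius at most
$4^{q-1}$ (Theorem~\ref{thm:main}). The base $4$ cannot be lowered
(Theorem~\ref{thm:lower}). To our knowledge, no rank-preserving Gaifman normal
form of single-exponential radius was known.

The factorial comes from a pigeonhole argument that multiplies the radius by the
number of pebbles in every round of an Ehrenfeucht-Fra\"iss\'e game. We count
connected components instead. This takes two quantifiers where only one is
available, and we borrow the other from the preceding round. As a result, a
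formula with $k$ free variables and quantifier rank $p$ may give rise to local
formulas with $k-1$ free variables and quantifier rank $p+1$, which have the same
rank. The theorems of \cite{BGLS,DT,GS} keep the quantifier rank of all local
formulas at $p$. We prove that, for the fragments of \cite{GS}, this requirement
forces factorial growth (Theorem~\ref{thm:barrier}).

Our second result concerns plain first-order logic. Grohe and
Schweikardt~\cite[Section~10]{GS} ask how much the quantifier rank has to grow in
Gaifman's Theorem. They exhibit a formula of quantifier rank $2$ for which it
grows, and they note that \cite{KL} gives linear upper bounds. We show that an
additive logarithmic term suffices, and that the radius can at the same time be
lowered to $O(q2^q)$ (Theorem~\ref{thm:fo}). This settles the question up to a
logarithmic term for the outer quantifier rank, and for the inner and total
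quantifier rank of sentences. The radius is optimal up to a factor $O(q)$. We do
not determine the exact values.

Section~\ref{sec:prel} sets up notation. Section~\ref{sec:gaifman} recalls the
parameters of a Gaifman normal form and gives two examples.

Section~\ref{sec:local} presents the fragments and the rank measure of \cite{GS},
with the basic properties of local types.

Section~\ref{sec:main} proves the main result, and Section~\ref{sec:fo} proves the
bounds for plain first-order logic. These two sections are independent of each
other.

Section~\ref{sec:lower} contains the lower bounds, and
Section~\ref{sec:conclusion} lists the remaining gaps.

\section{Preliminaries}\label{sec:prel}

We write $[k,\ell]\coloneqq\{k,\ldots,\ell\}$ and $[k]\coloneqq[1,k]$. Logarithms
are to base $2$. For a tuple $\vec a=(a_1,\ldots,a_n)$ we let
$\vec a_{[v]}\coloneqq(a_1,\ldots,a_v)$ and $\vec a^-\coloneqq\vec a_{[n-1]}$.

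\subsection{Relational Structures}
We fix a finite relational vocabulary $\sigma$ and let $\alpha$ be the maximum of
$2$ and the arities in $\sigma$. Structures $\CA,\CB$ have universes $A,B$, which
may be infinite. Distances are taken in the Gaifman graph, where two distinct
elements are adjacent if they occur in a common tuple of some relation. The
distance between two sets or tuples is the least distance between their members.
The set of elements at distance at most $r$ from $\vec a$ is $N_r(\vec a)$, and
$\CN_r(\vec a)$ is the substructure induced on it.

Every edge of a path of length at most $r$ from $a$ is witnessed by a tuple inside
$N_r(a)$. So if $N_r(a)\subseteq X$, then passing to the induced substructure
$\CA[X]$ changes neither $\CN_r(a)$ nor the distances from $a$ up to $r$.

A set is \emph{$s$-scattered} if any two distinct members have distance greater
than $s$. By $\sct_s(X)\in\Nat\cup\{\infty\}$ we denote the supremum of the sizes
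of the finite $s$-scattered subsets of $X$. A set covered by $n$ balls of radius
$r$ has $\sct_{2r}\le n$.

\subsection{First-Order Logic $\FO$ and Its Extension $\FOp$}
We treat $\forall$ as an abbreviation and write $\qr$ for the quantifier rank. For
a formula $\lambda(x)$, the set it defines in $\CA$ is $\lambda(\CA)$. We write
$(\CA,\vec a)\equiv_j(\CB,\vec b)$ if the two tuples satisfy the same $\FO$
formulas of quantifier rank at most $j$. By the Ehrenfeucht-Fra\"iss\'e Theorem,
for $j\ge1$ this holds if and only if for every $a\in A$ there is a $b\in B$ with
$(\CA,\vec aa)\equiv_{j-1}(\CB,\vec bb)$, and vice versa.

The logic $\FOp$ extends $\FO$ by \emph{distance atoms} $\dist(x,y)\le d$ for
$d\in\Nat$. For $d\ge1$, such an atom is equivalent to an $\FO$ formula of
quantifier rank at most $\lceil\log d\rceil+\alpha-2$. Within $\FO$ formulas, the
same notation stands for this formula.

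\begin{lemma}\label{lem:bool}
Let $\phi(\vec x)$ be a formula and $\Gamma$ a finite set of formulas with free
variables in $\vec x$. Suppose that any $(\CA,\vec a)$ and $(\CB,\vec b)$ that
agree on $\Gamma$ agree on $\phi$. Then $\phi$ is equivalent to a Boolean
combination of $\Gamma$, which can be computed from $\phi$ and $\Gamma$.
\end{lemma}
\begin{proof}
Take the disjunction of those complete conjunctions over $\Gamma$ that are
consistent with $\phi$. To compute a suitable combination, enumerate formal proofs
until one shows that $\phi$ is equivalent to a Boolean combination of $\Gamma$.
\end{proof}

\section{Gaifman's Theorem}\label{sec:gaifman}

A formula $\lambda(\vec x)$, with $\vec x$ non-empty, is \emph{$r$-local} if
$\CA\models\lambda[\vec a]\iff\CN_r(\vec a)\models\lambda[\vec a]$ for all $\CA$
and $\vec a$. It is \emph{local} if this holds for some $r$. For $m\ge1$ we let
\[
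  \xi(\lambda,s,m)\ \coloneqq\ \exists x_1\cdots\exists x_m
  \Big(\bigwedge_{u<v}\dist(x_u,x_v)>s\ \wedge\ \bigwedge_u\lambda(x_u)\Big).
\]
This sentence holds in $\CA$ if and only if $\sct_s(\lambda(\CA))\ge m$. If
$\lambda(x)$ is $r$-local, then $\xi(\lambda,2r,m)$ is a \emph{basic local
sentence} of \emph{width} $m$ and \emph{radius} $r$ with \emph{inner formula}
$\lambda$.

A \emph{Gaifman normal form} of $\phi$ is an equivalent Boolean combination of
basic local sentences and local formulas. We call the latter its \emph{outer
formulas}. As in \cite{GS}, the \emph{inner} (\emph{outer}) \emph{quantifier rank}
is the largest quantifier rank of an inner (outer) formula, and the \emph{total
quantifier rank} is that of the whole formula. The \emph{width} is the largest
width of a basic local sentence. The \emph{radius} is the least $r$ such that the
outer formulas are $r$-local and the sentences have radius at most $r$.

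\begin{example}\label{ex:half}
For $r\ge1$ and $\rho\ge0$ we define a coloured undirected graph $\CH$. It has
vertices $a_t$ and $c_t$ for $t\in\mathbb Z$, and a path of length $r$ from $a_t$
to $c_u$ whenever $t\le u$. A pendant path of length $\rho$ leads from $c_u$ to a
vertex $e_u$. The green vertices are the $c_u$, and the red vertices are the $e_u$
with $u\ge0$. Let
\[
  \phi(x)\coloneqq\exists y\,\big(\green(y)\wedge\dist(x,y)>r\wedge
  \text{``some red vertex is in $N_\rho(y)$''}\big).
\]
Then $\phi$ fails at $a_0$, and it holds at $a_1$ with witness $c_0$. Increasing
all indices by one is an automorphism of the graph. It preserves the colours of
all vertices except $e_{-1}$, whose distance from $a_0$ is $3r+\rho$. Hence
$(\CN_R(a_0),a_0)\cong(\CN_R(a_1),a_1)$ for $R<3r+\rho$, and every Gaifman normal
form of $\phi$ has radius at least $3r+\rho$.
\end{example}

\begin{example}\label{ex:stars}
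For $p\ge4$, consider the sentence of quantifier rank $p$ saying that some vertex
has at least $p-1$ neighbours. It fails in the disjoint union of infinitely many
stars with $p-2$ leaves. It becomes true if we add infinitely many stars with
$p-1$ leaves. The two kinds of stars are $\equiv_{p-3}$-equivalent, both with the
centres and with leaves distinguished. So a local $\FO$ formula $\lambda(x)$ with
$\qr(\lambda)\le p-3$ holds either nowhere in both graphs or in infinitely many
components of both. Hence every Gaifman normal form of the sentence in $\FO$ has
inner quantifier rank at least $p-2$.
\end{example}

\section{Syntactically Local Formulas in $\FOp$}\label{sec:local}

\subsection{The Subsets $\FOp[j]$ and $\Loc[j]$}
A \emph{scale} is a computable function $\delta\colon\Nat\to\Nat$ with
$\delta(0)\ge1$ and $\delta(j)\ge2\delta(j-1)$ for $j\ge1$. Given a scale, we let
\[
  g(j)\coloneqq\delta(j)-\delta(j-1).
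\]
The function $g$ is nondecreasing, and $g(j)\ge\delta(j-1)\ge2^{j-1}$.

\begin{definition}
The set $\FOp[j]$ consists of the Boolean combinations of atomic $\FO$ formulas,
distance atoms with bound at most $\delta(j)$, and, if $j\ge1$, formulas
\[
  \exists y\,\psi\qquad\text{and}\qquad\exists y\,\big(\dist(x,y)\le d\wedge\psi\big)
\]
with $\psi\in\FOp[j-1]$, $d\le g(j)$, and $x\ne y$. The set $\Loc[j]$ is defined
in the same way, with $\psi\in\Loc[j-1]$ and only the second kind of
quantification. The \emph{rank} of an $\FOp$ formula is
\[
  \rk(\phi)\coloneqq|\free(\phi)|+\min\{p:\phi\in\FOp[p]\}.
\]
The \emph{inner} (\emph{outer}) \emph{rank} of a Gaifman normal form is the
largest rank of an inner (outer) formula.
\end{definition}

These are Definitions 4.2, 5.1, and 8.1 of \cite{GS} for
$\delta(p,q)\coloneqq\delta(p)$. In particular, every $\FO$ formula $\phi$ has
rank $|\free(\phi)|+\qr(\phi)$. Both hierarchies increase with $j$. By induction
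on $j$, one can compute a finite list that contains, up to equivalence, all
formulas in $\Loc[j]$ with free variables in a given finite set. We use these
lists whenever we apply Lemma~\ref{lem:bool}.

\begin{lemma}[{cf.\ \cite[Lemma~5.2]{GS}}]\label{lem:locality}
Let $\lambda(\vec x)\in\Loc[j]$ and $N_{\delta(j)}(\vec a)\subseteq X\subseteq A$.
Then $\CA\models\lambda[\vec a]\iff\CA[X]\models\lambda[\vec a]$. In particular,
$\lambda$ is $\delta(j)$-local. If $\alpha=2$, it suffices that
$N_{\delta(j)-1}(\vec a)\subseteq X$.
\end{lemma}
\begin{proof}
Use induction on $j$. The atoms and the balls $N_d(a_v)$ for $d\le g(j)$ are the
same in both structures, and $a\in N_{g(j)}(\vec a)$ implies
$N_{\delta(j-1)}(\vec aa)\subseteq N_{\delta(j)}(\vec a)$. For $\alpha=2$ the same
induction works with both radii lowered by one. Indeed, a path of length at most
$\delta(j)$ between entries of $\vec a$ lies in $N_{\delta(j)-1}(\vec a)$, and its
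edges survive in $\CA[X]$.
\end{proof}

\subsection{Local Types}
For non-empty tuples $\vec a\in A^n$ and $\vec b\in B^n$, we write
$\vec a\sim_j\vec b$ if they satisfy the same formulas in $\Loc[j]$. Each
$\sim_j$-class, or \emph{local type}, is defined by one formula in $\Loc[j]$. The
relation passes to corresponding subtuples and to smaller $j$, and it preserves
distances up to $\delta(j)$. The following facts are standard; versions appear in
\cite{DMS,DT,GS}.

\begin{lemma}\label{lem:basic}
Let $\vec a\sim_j\vec b$.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Near move.)} If $j\ge1$, $d\le g(j)$, and $a\in N_d(a_v)$, then there
is a $b\in N_d(b_v)$ with $\vec aa\sim_{j-1}\vec bb$.
\item Let $j\ge1$, $d\le g(j)$, $e\le\delta(j-1)$, and $\lambda(x)\in\Loc[j-1]$.
Then
\[
  \lambda(\CA)\cap N_d(\vec a)\subseteq N_e(\vec a)\iff
  \lambda(\CB)\cap N_d(\vec b)\subseteq N_e(\vec b).
\]
\item \emph{(Separation.)} If $\vec a'\sim_j\vec b'$ and both
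$\dist(\vec a,\vec a')$ and $\dist(\vec b,\vec b')$ exceed $\delta(j)$, then
$\vec a\vec a'\sim_j\vec b\vec b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\theta$ define the $\sim_{j-1}$-class of $\vec aa$, and consider the
formula $\exists y(\dist(x_v,y)\le d\wedge\theta)$ in $\Loc[j]$. Assertion (b)
follows from (a).

We prove (c) by induction on $j$. Atoms that involve both parts are false on both
sides, and the other atoms agree by assumption. For a quantifier, let
$a\in N_d(a_v)$ with $d\le g(j)$, and choose $b$ by (a). Then $\vec aa$ and
$\vec a'$ are at distance greater than $\delta(j)-g(j)=\delta(j-1)$, and so are
$\vec bb$ and $\vec b'$. The induction hypothesis gives
$\vec aa\vec a'\sim_{j-1}\vec bb\vec b'$. The other cases are symmetric.
\end{proof}

\section{A Rank-Preserving Gaifman Normal Form of Radius $4^{q-1}$}\label{sec:main}

In this section, $\delta$ is a scale with
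\begin{equation}\label{eq:four}
  \delta(j)\ge4\delta(j-1),\qquad\text{that is,}\qquad g(j)\ge3\delta(j-1),
\end{equation}
for all $j\ge1$. Fix $q\ge1$. Let $\IS[q]$ be the set of sentences
$\xi(\lambda,2R,m)$ such that, for some $i\in[0,q-1]$,
\[
  \lambda(x)\in\Loc[i],\qquad R\in[\delta(i),\delta(q-1)],\qquad m\in[q-i].
\]
By Lemma~\ref{lem:locality}, these are basic local sentences. We fix structures
$\CA$ and $\CB$ that agree on $\IS[q]$.

\begin{definition}
Let $n\in[0,q]$. Tuples $\vec a\in A^n$ and $\vec b\in B^n$ are \emph{matched} if
\[
  \vec a\sim_{q-n}\vec b\quad(\text{when }n\ge1)\qquad\text{and}\qquad
  \vec a^-\sim_{q-n+1}\vec b^-\quad(\text{when }n\ge2).
\]
For $n<q$, the assertion $\Ext(n)$ says that for all matched $\vec a,\vec b$ of
length $n$ and every $a\in A$ there is a $b\in B$ with
$\vec aa\sim_{q-n-1}\vec bb$, and likewise with $\CA$ and $\CB$ exchanged.
\end{definition}

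The extended tuples $\vec aa$ and $\vec bb$ are again matched. We shall prove
$\Ext(n)$ by induction on $n$. For the next two lemmas, let $n\in[q-1]$ and
\[
  i\coloneqq q-n-1,\quad r\coloneqq\delta(i),\quad\lambda(x)\in\Loc[i],\quad
  C\coloneqq\lambda(\CA),\quad D\coloneqq\lambda(\CB).
\]
A \emph{component} of $C$ is a connected component of the graph on $C$ that joins
elements at distance at most $2r$. Components of $D$ are defined in the same way.

\begin{lemma}\label{lem:components}
Let $\vec a,\vec b$ be matched tuples of length $n$ with $D\subseteq N_r(\vec b)$.
Then $D$ has at most $n$ components, and $C\cap N_r(\vec a)$ is the union of
equally many components of $C$.
\end{lemma}
\begin{proof}
We have $\vec a\sim_{i+1}\vec b$ and $g(i+1)\ge3r$. By Lemma~\ref{lem:basic}(b),
\begin{equation}\label{eq:closed}
  C\cap N_{3r}(\vec a)\subseteq N_r(\vec a)\qquad\text{and}\qquad
  D\cap N_{3r}(\vec b)\subseteq N_r(\vec b).
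\end{equation}
Thus $C\cap N_r(\vec a)$ is a union of components of $C$. It is also the union of
the sets
\[
  C_v\coloneqq C\cap N_r(a_v)\quad(v<n),\qquad
  C_n\coloneqq\big(C\cap N_r(a_n)\big)\setminus N_r(\vec a^-).
\]
Each $C_v$ has diameter at most $2r$ and so lies within one component. Let $G_C$
be the graph on $\{v:C_v\ne\emptyset\}$ in which distinct $v,v'$ are adjacent if
$\dist(C_v,C_{v'})\le2r$. The components of $C$ inside $N_r(\vec a)$ correspond
bijectively to the connected components of $G_C$. Define $D_v$ and $G_D$ from
$\vec b$ in the same way. It suffices to show that $G_C=G_D$.

The vertex sets agree, by a near move from $\vec a\sim_{i+1}\vec b$. Now let
$v<v'$, and let $c\in C_v$ and $c'\in C_{v'}$ with $\dist(c,c')\le2r$. Then $v<n$,
and $\vec a^-\sim_{i+2}\vec b^-$. Two near moves give $d\in N_r(b_v)$ and
$d'\in N_{2r}(d)$ with
\[
  \vec a^-cc'\ \sim_i\ \vec b^-dd'.
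\]
Hence $d\in D_v$ and $d'\in D$. If $v'<n$, then $d'\in D_{v'}$, because $\sim_i$
preserves distances up to $r$. If $v'=n$, then $d'\notin N_r(\vec b^-)$ for the
same reason. As $d'\in N_{3r}(b_v)$, \eqref{eq:closed} gives $d'\in N_r(\vec b)$,
and therefore $d'\in D_n$. So every edge of $G_C$ is an edge of $G_D$. The
converse follows symmetrically from the first half of \eqref{eq:closed}.
\end{proof}

The next lemma transfers a cover of $D$ to $\CA$. We are free to choose the order
in which its centres are played, and we begin with those that are far apart.

\begin{lemma}\label{lem:cover}
Assume $\Ext(0),\ldots,\Ext(n-1)$. If $D$ is non-empty and can be covered by $n$
balls of radius $r$, then there are matched tuples $\vec a,\vec b$ of length $n$
with $C\subseteq N_r(\vec a)$ and $D\subseteq N_r(\vec b)$.
\end{lemma}
\begin{proof}
Let $R_n\coloneqq r$, and let $R_v\coloneqq3\cdot4^{n-v-1}r$ for $v\in[0,n-1]$. By
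\eqref{eq:four} and $q-v-1=i+n-v$, for all $v\in[n]$ we have
\begin{equation}\label{eq:radii}
  R_{v-1}\le g(q-v),\qquad r\le R_v\le\delta(q-v-1),\qquad 2R_v+r\le R_{v-1}.
\end{equation}
Choose $\vec b\in B^n$ and $u\in[n]$ such that each entry of $\vec b$ is within
distance $r$ of $D$,
\begin{equation}\label{eq:order}
  D\subseteq N_{R_v}(\vec b_{[v]})\qquad\text{for all }v\in[u,n],
\end{equation}
and $u$ is as small as possible. A choice with $u=n$ exists: discard the balls
that miss $D$ and repeat others. By $\Ext(0),\ldots,\Ext(n-1)$, there is an
$\vec a\in A^n$ with $\vec a_{[v]}\sim_{q-v}\vec b_{[v]}$ for all $v\in[n]$. In
particular, $\vec a$ and $\vec b$ are matched. By a near move, each $a_v$ is
within distance $r$ of $C$.

\medskip\noindent\textit{Claim.} There are $c_v\in C\cap N_r(a_v)$, for $v\in[u]$,
whose pairwise distances exceed $2R_u$.

\smallskip\noindent\textit{Proof.}
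This is clear for $u=1$, so let $u\ge2$. For each $v\in[u]$ there is a $d_v\in D$
with
\begin{equation}\label{eq:private}
  \dist(d_v,b_{v'})>R_{u-1}\qquad\text{for all }v'\in[u]\setminus\{v\}.
\end{equation}
Otherwise, moving $b_v$ to position $u$ would make \eqref{eq:order} hold with
$u-1$ in place of $u$. By \eqref{eq:order}, $d_v\in N_{R_u}(b_v)$.

\smallskip\noindent\textit{Case 1: $u<n$.}
The pairwise distances of $b_1,\ldots,b_u$ exceed $R_{u-1}-R_u=3R_u$. As
$3R_u\le\delta(q-u)$, the same holds for $a_1,\ldots,a_u$. Any elements
$c_v\in C\cap N_r(a_v)$ then have pairwise distances greater than
$3R_u-2r\ge2R_u$, since $R_u\ge3r$.

\smallskip\noindent\textit{Case 2: $u=n$.}
Here $R_u=r$ and $R_{u-1}=3r$. For each $v<n$, a near move from
$\vec a^-\sim_{i+2}\vec b^-$ gives a $c_v\in N_r(a_v)$ with
$\vec a^-c_v\sim_{i+1}\vec b^-d_v$. Then $c_v\in C$. As $3r\le\delta(i+1)$,
\eqref{eq:private} implies $\dist(c_v,a_{v'})>3r$ for $v'\in[n-1]\setminus\{v\}$.
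So $c_1,\ldots,c_{n-1}$ have pairwise distances greater than $2r$.

A near move from $\vec a\sim_{i+1}\vec b$ gives a $c_n\in N_r(a_n)$ with
$\vec ac_n\sim_i\vec bd_n$. Then $c_n\in C\setminus N_r(\vec a^-)$. Suppose that
$\dist(c_v,c_n)\le2r$ for some $v<n$. A near move from
$\vec a^-c_v\sim_{i+1}\vec b^-d_v$ yields a $d\in N_{2r}(d_v)$ with
$d\in D\setminus N_r(\vec b^-)$. As $D\subseteq N_r(\vec b)$, we get
$d\in N_r(b_n)$. Hence $\dist(d_v,b_n)\le3r$, contrary to \eqref{eq:private}. This
proves the claim.

\medskip
By \eqref{eq:order}, $\sct_{2R_u}(D)\le u$. The sentence $\xi(\lambda,2R_u,u+1)$
belongs to $\IS[q]$, by \eqref{eq:radii} and $u+1\le q-i$. Hence
$\sct_{2R_u}(C)\le u$, and every element of $C$ is within distance $2R_u$ of some
$c_v$. By \eqref{eq:radii}, $C\subseteq N_{R_{u-1}}(\vec a_{[u]})$.

Now let $v\in[u,n]$ and suppose that $C\subseteq N_{R_{v-1}}(\vec a_{[v]})$. Apply
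Lemma~\ref{lem:basic}(b) to $\vec a_{[v]}\sim_{q-v}\vec b_{[v]}$ with $d=R_{v-1}$
and $e=R_v$, as \eqref{eq:radii} permits. By \eqref{eq:order} we obtain
$C\subseteq N_{R_v}(\vec a_{[v]})$. For $v<n$ this implies the supposition for
$v+1$. For $v=n$ it says that $C\subseteq N_r(\vec a)$.
\end{proof}

\begin{lemma}\label{lem:main}
$\Ext(n)$ holds for all $n\in[0,q-1]$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $\vec a,\vec b$ be matched tuples of length $n$. By
symmetry, it suffices to answer an element $a\in A$. Let $i\coloneqq q-n-1$ and
$r\coloneqq\delta(i)$, let $\lambda\in\Loc[i]$ define the $\sim_i$-class of $a$,
and let $C\coloneqq\lambda(\CA)$ and $D\coloneqq\lambda(\CB)$. Since
$\xi(\lambda,2r,1)\in\IS[q]$, the set $D$ is non-empty. This settles the case
$n=0$.

Let $n\ge1$. If $a\in N_r(\vec a)$, we make a near move. Otherwise, by separation,
any $b\in D\setminus N_r(\vec b)$ satisfies $\vec aa\sim_i\vec bb$. Suppose for
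contradiction that there is no such $b$, that is, $D\subseteq N_r(\vec b)$. Let
$m\le n$ be the number of components of $D$.

Lemma~\ref{lem:cover} provides matched tuples that cover both $C$ and $D$. Applied
to them, Lemma~\ref{lem:components} shows that $C$ has exactly $m$ components.
Applied to $\vec a$ and $\vec b$, it shows that $C\cap N_r(\vec a)$ is a union of
$m$ components of $C$. Hence $C\subseteq N_r(\vec a)$. This contradicts
$a\in C\setminus N_r(\vec a)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\delta$ be a scale satisfying \eqref{eq:four}. Every $\FOp$ formula $\phi$ of
rank $q\ge1$ has a Gaifman normal form $\phi'$ in $\FOp$ whose outer rank, inner
rank, and width are at most $q$ and whose radius is at most $\delta(q-1)$. For
$\delta(j)=4^j$, the radius is thus at most $4^{q-1}$.

More precisely, let $\free(\phi)=\{x_1,\ldots,x_k\}$ and $p\coloneqq q-k$. Then
$\phi'$ is a Boolean combination of
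\begin{enumerate}[label=(\roman*)]
\item sentences in $\IS[q]$,
\item if $k\ge1$, formulas $\mu(x_1,\ldots,x_k)\in\Loc[p]$, and
\item if $k\ge2$, formulas $\mu(x_1,\ldots,x_{k-1})\in\Loc[p+1]$.
\end{enumerate}
It has the same free variables as $\phi$ and can be computed from $\phi$.
\end{theorem}
\begin{proof}
Let $\CA$ and $\CB$ agree on $\IS[q]$. We show by induction on $j\in[0,q]$ that
matched tuples of length $q-j$ satisfy the same formulas in $\FOp[j]$. For
non-empty tuples, the atoms agree by $\sim_j$. For empty tuples there are only
nullary atoms, and these agree because $\Ext(0)$ gives elements $a\sim_{q-1}b$. A
witness for $\exists y\,\psi$ is transferred by Lemma~\ref{lem:main}, and a
witness for $\exists y(\dist(x,y)\le d\wedge\psi)$ by a near move. In both cases
the extended tuples are matched, so the induction hypothesis applies to $\psi$.

Tuples of length $k$ that agree on the formulas in (ii) and (iii) are matched.
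Lemma~\ref{lem:bool} therefore yields $\phi'$. Conjuncts $x_v{=}x_v$ restore any
missing free variables. The formulas in (ii) and (iii), and the inner formulas of
the sentences in (i), have rank at most $q$ and belong to $\Loc[q-1]$. By
Lemma~\ref{lem:locality} they are $\delta(q-1)$-local.
\end{proof}

The model-checking algorithm of \cite[Section~9]{GS} applies the normal form to
formulas with at most one free variable. For these, item (iii) is absent, and
Theorem~\ref{thm:main} has the same form as \cite[Theorem~8.2]{GS}. For formulas
with many free variables and few quantifiers, the radius $\delta(p,q)$ of
\cite{GS} can be smaller than $4^{q-1}$. Corollary~\ref{cor:three} covers this
range for $\FO$ formulas.

\section{The Quantifier Rank of Gaifman Normal Forms}\label{sec:fo}

A distance bound $4^j$ costs $2j$ quantifiers in $\FO$, so
Theorem~\ref{thm:main} gives only linear bounds on the ordinary quantifier rank.
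We now use that an $\FO$ input formula has no distance atoms. This allows scales
that grow almost as slowly as $2^j$.

\subsection{Exchanging Distant Tuples}
Dreier, M\"ahlmann, and Siebertz~\cite{DMS}, building on the local types of
\cite{GPPT}, showed that distant parts of one graph with the same local type
cannot be told apart. We need the following variant, which holds for every scale.

\begin{lemma}\label{lem:swap}
Let $\vec a,\vec a',\vec c$ be tuples in $\CA$, where $\vec c$ may be empty. If
$\vec a\sim_j\vec a'$, $\dist(\vec a,\vec a')\ge2^{j+1}$, and
$\dist(\vec c,\vec a\vec a')>2^j$, then
$(\CA,\vec a\vec a'\vec c)\equiv_j(\CA,\vec a'\vec a\vec c)$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, no true atom involves two of the three tuples,
and the assertion follows. Let $j\ge1$. The hypothesis is symmetric in $\vec a$
and $\vec a'$, so it suffices to answer an element $e$ chosen on the left.

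If $\dist(e,\vec a\vec a')>2^{j-1}$, we answer with $e$ and apply the induction
hypothesis to $\vec a,\vec a',\vec ce$. Otherwise, say $e\in N_{2^{j-1}}(\vec a)$.
A near move gives an $e'\in N_{2^{j-1}}(\vec a')$ with
$\vec ae\sim_{j-1}\vec a'e'$. The tuples $\vec ae$ and $\vec a'e'$ are at distance
at least $2^j$ from each other and more than $2^{j-1}$ from $\vec c$. The
induction hypothesis applies to them and yields
$(\CA,\vec a\vec a'\vec ce)\equiv_{j-1}(\CA,\vec a'\vec a\vec ce')$.
\end{proof}

The next proof ends with the pigeonhole argument of \cite{GKS,GS}. What is new is
that, thanks to Lemma~\ref{lem:swap}, its step size is $O(2^i)$ instead of
$O(\delta(i))$. The losses of the individual rounds then no longer multiply.

\begin{lemma}\label{lem:fo}
Let $q\ge1$ and $p\in[0,q]$. Let $\delta$ be a scale, and let $\beta(i)\in\Nat$ be
even numbers such that for all $i$,
\begin{equation}\label{eq:gap}
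  g(i+1)\ge\delta(i)+2^{i+1}\qquad\text{and}\qquad g(i+1)\ge\beta(i)+4q2^i.
\end{equation}
Let $\Pi$ be the set of sentences $\xi(\lambda,s,m)$ such that, for some $i<p$, we
have $\lambda(x)\in\Loc[i]$, $m\in[q-i]$, and $s$ is an even number in
$[\beta(i),\beta(i)+4q2^i]$. Then every $\FO$ formula of quantifier rank $p$ with
$q-p$ free variables is equivalent to a Boolean combination of sentences in $\Pi$
and, if $p<q$, formulas in $\Loc[p]$.
\end{lemma}
\begin{proof}
Let $\CA$ and $\CB$ agree on $\Pi$. By Lemma~\ref{lem:bool}, it suffices to prove
the following by induction on $j\le p$. If $\vec a\in A^n$ and $\vec b\in B^n$ for
$n\coloneqq q-j$, and $n=0$ or $\vec a\sim_j\vec b$, then
$(\CA,\vec a)\equiv_j(\CB,\vec b)$.

This is clear for $j=0$. Let $j=i+1$, $r\coloneqq2^i$, and $g\coloneqq g(j)$. By
symmetry, it suffices to find for each $a\in A$ a $b\in B$ with
$(\CA,\vec aa)\equiv_i(\CB,\vec bb)$. Let $\lambda\in\Loc[i]$ define the
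$\sim_i$-class of $a$, and let $C\coloneqq\lambda(\CA)$ and
$D\coloneqq\lambda(\CB)$. The set $D$ is non-empty, because
$\xi(\lambda,\beta(i),1)\in\Pi$. If $n=0$, any $b\in D$ will do, by the induction
hypothesis. So let $n\ge1$.

\medskip\noindent\textit{Case 1: $\dist(a,\vec a)\le g$.}
We make a near move and apply the induction hypothesis.

\medskip\noindent\textit{Case 2: $\dist(a,\vec a)>g$, and some $a'\in C$ satisfies
$r<\dist(a',\vec a)\le g-2r$.}
Then $\dist(a,a')>2^{i+1}$, and both elements are at distance greater than $2^i$
from $\vec a$. Lemma~\ref{lem:swap} gives $(\CA,\vec aa)\equiv_i(\CA,\vec aa')$.
So the answer that Case~1 provides for $a'$ also serves for $a$.

\medskip\noindent\textit{Case 3: $\dist(a,\vec a)>g$ and
$C\cap N_{g-2r}(\vec a)\subseteq N_r(\vec a)$.}
By Lemma~\ref{lem:basic}(b), also $D\cap N_{g-2r}(\vec b)\subseteq N_r(\vec b)$.
If there is a $b\in D\setminus N_r(\vec b)$, then
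$\dist(b,\vec b)>g-2r\ge\delta(i)$. Separation gives $\vec aa\sim_i\vec bb$, and
the induction hypothesis applies.

Suppose for contradiction that $D\subseteq N_r(\vec b)$. For $\ell\in[0,n]$ let
$s_\ell\coloneqq\beta(i)+(4\ell+2)r$. The $n+1$ numbers $\sct_{s_\ell}(D)$ form a
nonincreasing sequence in $[n]$. Hence, for some $s=s_\ell$ with $\ell<n$,
\[
  m\coloneqq\sct_s(D)=\sct_{s+4r}(D).
\]
Note that $s+2r\le\beta(i)+4qr\le g\le\delta(j)$. Take an $(s+4r)$-scattered
subset of $D$ of size $m$, and for each member an entry $b_v$ within distance $r$.
These $m$ entries have pairwise distances greater than $s+2r$. As
$\vec a\sim_j\vec b$, the same holds for the corresponding entries $a_v$, and each
of those is within distance $r$ of an element of $C$. This gives an $s$-scattered
subset of $C\cap N_r(\vec a)$ of size $m$. Its distance from $a$ exceeds
$g-r\ge s$. So $\xi(\lambda,s,m+1)$ holds in $\CA$ and fails in $\CB$. But this
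sentence belongs to $\Pi$, because $m+1\le n+1=q-i$.
\end{proof}

\begin{corollary}\label{cor:three}
Every $\FO$ formula of quantifier rank $p\ge1$ with $k$ free variables has a
Gaifman normal form in $\FOp$ of outer quantifier rank at most $p$, inner
quantifier rank at most $p-1$, width at most $k+p$, and radius at most
$5(k+p)3^p$.
\end{corollary}
\begin{proof}
Let $q\coloneqq k+p$, $\delta(j)\coloneqq5q3^j-4q2^j$, and
$\beta(i)\coloneqq2\delta(i)$. Then $g(i+1)=2\delta(i)+4q2^i$, so \eqref{eq:gap}
holds. The sentences in $\Pi$ are basic local sentences of radius at most
$\delta(p)$.
\end{proof}

\subsection{Sentences with Overlapping Neighbourhoods}
To lower the base from $3$ to $2$, we take $\beta=0$. The sentences in $\Pi$ are
then no longer basic local, since the neighbourhoods of their witnesses may
overlap. We convert them afterwards, which needs to be done only once. The proof
groups the witnesses into clusters at a suitable distance, a standard device
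(cf.\ \cite{DT}), and orders each cluster by the farthest-point rule
of~\cite{Gonzalez}.

\begin{lemma}\label{lem:convert}
Let $\rho,m\ge1$ and $s\in[0,\rho]$. Let $\lambda(x)$ be a $\rho$-local $\FO$
formula, and let $\kappa\ge\max\{\qr(\lambda),\lceil\log\rho\rceil+\alpha-2\}$.
Then $\xi(\lambda,s,m)$ is equivalent to a Boolean combination of basic local
$\FO$ sentences of width at most $m$, radius at most $2^{m+2}\rho$, and quantifier
rank at most $\kappa+m+\lceil\log m\rceil+5$.
\end{lemma}
\begin{proof}
Let $h\coloneqq\lceil\log m\rceil$ and
\[
  s_0\coloneqq2\rho,\qquad
  s_{\ell+1}\coloneqq2\big(s_\ell+\lfloor s_\ell/m\rfloor+\rho\big).
\]
Then $s_{\ell+1}\ge2s_\ell$ and $s_{\ell+1}+2\rho\le2(1+\frac1m)(s_\ell+2\rho)$.
For $\ell\le m$ it follows that $s_\ell\le2^{\ell+4}\rho$, so
$\dist(x,y)\le s_\ell$ has quantifier rank at most $\kappa+\ell+4$.

\medskip\noindent\textit{The sentences.}
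First, we take
\begin{equation}\label{eq:first}
  \xi(\lambda,s_\ell,m')\qquad\text{for }\ell\in[0,m-1]\text{ and }m'\in[m-\ell].
\end{equation}
These are basic local sentences within the stated bounds.

Second, let $n\ge1$ and $\ell\ge0$ with $n+\ell\le m-1$, and put
$M\coloneqq m-n+1$. Note that $\ell\le M-2$. For $t\in[M]$ let
\begin{align*}
  \omega_t(x)&\coloneqq\exists y_1\big(\chi_1\wedge\exists y_2(\chi_2\wedge\cdots
     \wedge\exists y_t\,\chi_t)\big),\quad\text{where}\\
  \chi_u&\coloneqq\lambda(y_u)\wedge\bigwedge_{v<u}\dist(y_v,y_u)>s\ \wedge
  \begin{cases}
    \dist(x,y_u)\le s_\ell&\text{if }u\le M-\ell+h,\\
    \bigvee_{v<u}\dist(y_v,y_u)\le s_{M-u}&\text{otherwise.}
  \end{cases}
\end{align*}
We call $u$ \emph{early} in the first case and \emph{late} in the second. If there
are late indices, their bounds $s_{M-u}$ add up to at most
\begin{equation}\label{eq:late}
  s_0+\cdots+s_{\ell-h-1}\ \le\ s_{\ell-h}\ \le\ s_\ell/m.
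\end{equation}
So all witnesses, and all paths that certify their upper distance bounds, lie
within distance $s_\ell+\lfloor s_\ell/m\rfloor$ of $x$. The remaining conjuncts
look at most $\rho$ further. Hence $\omega_t$ is $(s_{\ell+1}/2)$-local.

For early $u$ we have $u+\qr(\chi_u)\le(M-\ell+h)+(\kappa+\ell+4)$, and for late
$u$ we have $u+\qr(\chi_u)\le u+(\kappa+M-u+4)$. Thus
$\qr(\omega_t)\le\kappa+M+h+4$. For all such $n,\ell,t$ we take
\begin{equation}\label{eq:second}
  \xi(\lambda\wedge\neg\omega_t,\,s_{\ell+1},\,m')\qquad\text{for }m'\in[n].
\end{equation}
These are basic local sentences of radius at most $s_{m-1}/2\le2^{m+2}\rho$ and
quantifier rank at most $n+\kappa+M+h+4=\kappa+m+h+5$.

Let $\CA$ and $\CB$ agree on \eqref{eq:first} and \eqref{eq:second}. By
Lemma~\ref{lem:bool}, it suffices to show that they agree on $\xi(\lambda,s,m)$.
Below, $C$ stands for either of $\lambda(\CA)$ and $\lambda(\CB)$.

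\medskip\noindent\textit{The clusters.}
If $C$ is empty in one structure, or $\sct_{s_0}(C)\ge m$ in one structure, the
same holds in the other, and we are done. Otherwise $\sct_{s_0}(C)$ has a common
value in $[m-1]$. Whenever $\sct_{s_\ell}(C)\le m-1-\ell$, the sentences
\eqref{eq:first} determine $\sct_{s_{\ell+1}}(C)$. So the least $\ell$ with
\[
  n\coloneqq\sct_{s_\ell}(C)=\sct_{s_{\ell+1}}(C)
\]
is the same in both structures, and so is $n$. Up to this $\ell$ the numbers
strictly decrease, so $\sct_{s_{\ell'}}(C)\le m-1-\ell'$ for all $\ell'\le\ell$.
In particular, $n+\ell\le m-1$. We use $M$ and $\omega_t$ for these $n$ and $\ell$.

Choose an $s_{\ell+1}$-scattered set $\{c_1,\ldots,c_n\}\subseteq C$, and call the
sets $K_v\coloneqq C\cap N_{s_\ell}(c_v)$ \emph{clusters}. They cover $C$, because
$\sct_{s_\ell}(C)=n$. Distinct clusters are at distance greater than
$s_{\ell+1}-2s_\ell=2\lfloor s_\ell/m\rfloor+2\rho$. Moreover, $K_v$ is at
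distance greater than $s_\ell$ from the $n-1$ other centres. For $\ell'\le\ell$,
these centres can therefore be added to any $s_{\ell'}$-scattered subset of $K_v$.
It follows that $K_v$ has diameter at most $s_\ell$ and that
\begin{equation}\label{eq:thin}
  \sct_{s_{\ell'}}(K_v)\le M-1-\ell'\qquad\text{for all }\ell'\le\ell.
\end{equation}
Call $w_v\coloneqq\sct_s(K_v)\ge1$ the \emph{weight} of $K_v$. Then
$\sct_s(C)=\sum_vw_v$, and this sum is at least $m$ if and only if
$\sum_v\min\{w_v,M\}\ge m$. It remains to show that, for each $t\in[M]$, both
structures have the same number of clusters of weight less than $t$.

\medskip\noindent\textit{Counting the clusters.}
If $w_v\ge t$, then $\omega_t$ holds at every element of $K_v$. To see this, take
an $s$-scattered subset of $K_v$ of size $t$. Enumerate it as $e_1,\ldots,e_t$ so
that each $e_u$ is as far as possible from its predecessors, say at distance
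$d_u$. Then $e_1,\ldots,e_u$ have pairwise distances at least $d_u$. For late $u$,
\eqref{eq:thin} with $\ell'=M-u$ gives $\sct_{s_{M-u}}(K_v)\le u-1$, and so
$d_u\le s_{M-u}$. For early $u$, the required bound holds because $K_v$ has
diameter at most $s_\ell$.

Conversely, if $\omega_t$ holds at the centre $c_v$, then $w_v\ge t$. Indeed, the
early witnesses lie in $K_v$ by definition. By \eqref{eq:late}, each late witness
is an element of $C$ within distance $\lfloor s_\ell/m\rfloor$ of an earlier
witness, so it lies in $K_v$ too.

Thus the set defined by $\lambda\wedge\neg\omega_t$ contains the centres of the
clusters of weight less than $t$, and it misses all other clusters. An
$s_{\ell+1}$-scattered set has at most one element in each cluster. Hence the
number of clusters of weight less than $t$ is the value of $\sct_{s_{\ell+1}}$ on
this set, which is determined by the sentences \eqref{eq:second}.
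\end{proof}

\begin{theorem}\label{thm:fo}
Let $\phi$ be an $\FO$ formula of quantifier rank $p$ with $k$ free variables,
where $q\coloneqq k+p\ge1$, and let $c\coloneqq\lceil\log6q\rceil+\alpha-2$. Then
one can compute a Gaifman normal form of $\phi$ in $\FO$ with
\begin{itemize}
\item outer quantifier rank at most $p+c$,
\item inner and total quantifier rank at most $q+c+\lceil\log q\rceil+5$,
\item width at most $q$ and radius at most $20q2^q$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\delta(j)\coloneqq(4q+j)2^j$ and $\beta\coloneqq0$. Then
$g(i+1)=(4q+i+2)2^i$, so \eqref{eq:gap} holds. For $j\le q$ we have
$\delta(j)\le5q2^j$ and $g(j)\le6q2^{j-1}$. By induction on $j$, expanding the
distance atoms turns each formula in $\Loc[j]$ into an $\FO$ formula of quantifier
rank at most $j+c$.

Apply Lemma~\ref{lem:fo}. The formulas in $\Loc[p]$ become $5q2^p$-local $\FO$
formulas of quantifier rank at most $p+c$. A sentence $\xi(\lambda,s,m)\in\Pi$
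has $\lambda\in\Loc[i]$, $s\le4q2^i\le\delta(i)$, and $m\le q-i$ for some $i$. We
apply Lemma~\ref{lem:convert} to it with $\rho\coloneqq\delta(i)$ and
$\kappa\coloneqq i+c$. The resulting sentences have radius at most
$2^{q-i+2}\cdot5q2^i=20q2^q$ and quantifier rank at most
$q+c+\lceil\log q\rceil+5$. All steps are effective by Lemma~\ref{lem:bool}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $\sigma=\{E,\red,\green\}$, and the structures are infinite
coloured graphs.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[label=(\arabic*)]
\item Let $\delta$ be a scale such that every formula of rank $q\ge1$ has a
Gaifman normal form of radius at most $\delta(q-1)$. Then
$\delta(p)\ge\frac23\cdot4^p$ for all $p$.
\item For every $p\ge1$ there is an $\FO$ formula $\phi(x)$ of quantifier rank $p$
all of whose Gaifman normal forms in $\FO$ have radius at least $2^{p+1}-1$ and
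outer quantifier rank at least $p+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a scale $\delta$, let $\mu_0(y)\coloneqq\red(y)$ and
$\mu_j(y)\coloneqq\exists z(\dist(y,z)\le g(j)\wedge\mu_{j-1}(z))$. The formula
$\mu_j\in\Loc[j]$ says that there is a red vertex within distance
$\delta(j)-\delta(0)$. So the formula $\phi$ of Example~\ref{ex:half}, with
$r=\delta(p-1)$ and $\rho=\delta(p-1)-\delta(0)$, can be written in $\FOp[p]$. It
has rank at most $p+1$ and needs radius at least $4\delta(p-1)-\delta(0)$.

In (1) it follows that $\delta(p)\ge4\delta(p-1)-\delta(0)$ for all $p\ge1$. By
induction, $\delta(p)-\frac13\delta(0)\ge\frac23\cdot4^p\delta(0)$.

For (2), let $\delta(j)=2^j$. Then $\phi$ is an $\FO$ formula of quantifier rank
$p$ that needs radius at least $2^{p+1}-1$. Since $2^p<2^{p+1}-1$,
Example~\ref{ex:half} and Lemma~\ref{lem:locality} give $a_0\sim_pa_1$. In the
disjoint union of two copies of $\CH$, apply Lemma~\ref{lem:swap} to $a_0$ in one
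copy and $a_1$ in the other. It shows that they satisfy the same formulas of
quantifier rank at most $p$. The second copy has no effect on local formulas. So
no local formula of quantifier rank at most $p$ distinguishes $a_0$ from $a_1$ in
$\CH$, whereas $\phi$ does.
\end{proof}

Finally, we show that item (iii) of Theorem~\ref{thm:main} cannot be dropped.

\begin{theorem}\label{thm:barrier}
Let $\delta$ be a scale, $p\ge1$, and $r\coloneqq\delta(p-1)$. Let $k\ge5$ be odd,
and suppose that $\delta(p)<(k-1)r$. Then the formula
\[
  \phi(x_1,\ldots,x_k)\coloneqq
  \exists y\Big(\red(y)\wedge\bigwedge_{\ell\in[k]}\dist(x_\ell,y)>r\Big)\ \in\FOp[p]
\]
is not equivalent to a Boolean combination of sentences and formulas in $\Loc[p]$.
\end{theorem}
\begin{proof}
Write $k=2t+3$. A \emph{block} consists of a countably infinite set of red
vertices and two \emph{hubs}. Each hub is joined to each red vertex by a path of
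length $r$ and carries countably infinitely many pendant rays (one-way infinite
paths). For $i\in[0,t]$, the graph $P_i$ consists of two blocks, with hubs
$u_i,v_i$ and $u_i',v_i'$, and two \emph{bridges}. One bridge is a path of length
$2ri$ from $u_i$ to $u_i'$, so that $u_0=u_0'$. The other is a path of length
$2r(i+1)$ from $v_i$ to $v_i'$. Our structure is the disjoint union of
$P_0,\ldots,P_t$ and two further blocks, from which we pick one hub each, $u$ and
$u'$. Let
\[
  \vec a\coloneqq(u,\ v_0,v_0',\ \ldots,\ v_{t-1},v_{t-1}',\ v_t,v_t'),\qquad
  \vec b\coloneqq(u_0,\ u_1,u_1',\ \ldots,\ u_t,u_t',\ u,u').
\]
Then $\phi$ fails for $\vec b$, and it holds for $\vec a$ with a witness in the
block of $u'$. We show that $\vec a\sim_p\vec b$.

In both tuples, for $i\in[t]$, the entries in positions $2i$ and $2i+1$ are joined
by a bridge of length $2ri$, which is a shortest path. All other distances between
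entries are at least $(k-1)r>\delta(p)$. So the tuples satisfy the same atoms of
$\Loc[p]$. The $(2r-1)$-neighbourhoods of all hubs are isomorphic rooted trees,
and those of two entries meet or touch only along a bridge of length $2r$. Hence
there is an isomorphism $\pi\colon\CN_{2r-1}(\vec a)\to\CN_{2r-1}(\vec b)$ that
maps $\vec a$ to $\vec b$ and respects the $t$ pairs of corresponding bridges. By
the last part of Lemma~\ref{lem:locality}, $\vec a\sim_{p-1}\vec b$.

Let $y$ be a vertex with $d\coloneqq\dist(a_\ell,y)\le g(p)$. We find a $y'$ with
$\dist(b_\ell,y')\le d$ and $\vec ay\sim_{p-1}\vec by'$. The same argument works
with $\vec a$ and $\vec b$ exchanged, and this proves $\vec a\sim_p\vec b$.

\medskip\noindent\textit{Case 1: $j\coloneqq\dist(y,a_m)\le r$ for some $m$.}
Let $y'\coloneqq\pi(y)$. Then $\vec ay\sim_{p-1}\vec by'$ by
Lemma~\ref{lem:locality}. If $m=\ell$, the distance condition is clear. Otherwise
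$\dist(a_\ell,a_m)\le g(p)+r=\delta(p)$, so $a_\ell,a_m$ and $b_\ell,b_m$ are
joined by corresponding bridges, of length $e$ say. A path from $a_\ell$ to $y$
across the other bridge has length at least $2r+(e-2r)+r\ge e+j$. Hence $d=e-j$ if
$y$ lies on the bridge from $a_\ell$ to $a_m$, and $d=e+j$ otherwise. In either
case $\dist(b_\ell,y')\le d$.

\medskip\noindent\textit{Case 2: $\dist(y,\vec a)>r$.}
By separation and Lemma~\ref{lem:locality}, it suffices to find a
$y'\in N_d(b_\ell)\setminus N_r(\vec b)$ with
$(\CN_{r-1}(y),y)\cong(\CN_{r-1}(y'),y')$. Let $w$ be the other hub of a block of
$b_\ell$. All red vertices in the component of $y$ lie in $N_r(\vec a)$, so there
are three possibilities.
\begin{itemize}
\item $y$ is an inner vertex of a path from a red vertex to a hub not in $\vec a$,
at distance $j$ from the red end. Then $d\ge r+j$. We take $y'$ in the same
position on a path from a red vertex to $w$.
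\item $y$ lies on a ray or bridge, at distance $j\in[0,r-1]$ from a hub not in
$\vec a$. Then $d\ge2r+j$. We take $y'$ at distance $j$ from $w$ on a ray.
\item $N_{r-1}(y)$ contains no hub and no red vertex. We take $y'$ at distance
$r+1$ from $b_\ell$ on a ray.\qedhere
\end{itemize}
\end{proof}

Theorem~6.3 of \cite{GS} localises each formula in $\FOp[p]$ with at most $q-p$
free variables within $\Loc[p]$, for the scale $\delta(\cdot,q)$. By
Theorem~\ref{thm:barrier}, this is possible only if
$\delta(p,q)\ge(q-p-2)\,\delta(p-1,q)$ whenever $p\ge1$ and $q-p\ge5$. Hence
$\delta(q-1,q)=2^{\Omega(q\log q)}$ is necessary for that statement.

\section{Conclusions}\label{sec:conclusion}

Rank preservation in Gaifman's Theorem is possible with radius $4^{q-1}$, and no
scale of a smaller exponential growth rate achieves it. In plain first-order
logic, the translation costs only logarithmically many additional quantifiers,
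and radius $O(q2^q)$ suffices.

Three gaps remain. The worst-case outer quantifier rank lies between $p+1$ and
$p+\log q+O(1)$, and we do not know whether $p+O(1)$ can be reached. The
worst-case radius lies between $2^q-1$ and $20q2^q$. Finally, our bound
$q+O(\log q)$ on the inner quantifier rank is nearly tight for sentences by
Example~\ref{ex:stars}, but its linear dependence on the number of free variables
may be avoidable. It would also be interesting to extend Theorem~\ref{thm:main} to
the weighted logic of \cite{BGLS}.

\end{document}
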